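\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\calclayout

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Counting determinantal hypersurfaces]{Counting Determinantal Hypersurfaces and the Hitchin Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor exponential in its dimension, the degree of the variety of hypersurfaces
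defined by $d\times d$ determinants of linear forms. The ambient space may be any projective variety of
dimension at least three. If the variety of determinants has dimension $N$, then its degree lies between
$(cd)^N$ and $d^N$, with $c>0$ an absolute constant. In particular, for large $d$ the number of
determinantal surfaces of degree $d$ through $2d^2+1$ general points of $\PP^3$ lies between
$(d/18)^{2d^2}$ and $(5d/8)^{2d^2}$. The lower bound comes from repeatedly degenerating the Hitchin map on
the Higgs fields of a trivial bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $Y\subset\PP^n$ be a complex projective variety, and let
$$A(x)=x_0A_0+\dots+x_nA_n$$
be a $d\times d$ matrix of linear forms. Write $S_d$ for the space of forms of degree $d$ on $\PP^n$ and
$I_d(Y)$ for the subspace of forms vanishing on $Y$. The \emph{determinantal locus}
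$$\cD_d(Y)\subset\PP(S_d/I_d(Y))$$
is the closure of the set of classes of the forms $\det A(x)$. It is irreducible, and we denote its degree
by $\delta_d(Y)$. For $Y=\PP^n$ this is the number of determinantal hypersurfaces of degree $d$ through
$\dim\cD_d(\PP^n)$ general points.

Plane curves, and surfaces of degree at most three, are determinantal when they are general. Dickson
\cite{Di} showed that in degree $d\geq2$ there are no further such cases with $n\geq2$; see \cite{Be1} for a
modern account. Reichstein and Vistoli \cite{RV} proved that $\cD_d(\PP^n)$ has dimension $(n-1)d^2+1$ for
all $n\geq3$. Much less is known about the degree. For $d=2$ the locus consists of the quadrics of rank at
most four, and the degree is classical, see \cite{HT}. For $n=3$ and $d\geq4$ the locus is the closure of a
component of the Noether--Lefschetz locus, and Leal, Lozano Huerta, and Vite \cite{LLV} found
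$$\delta_4(\PP^3)=320112.$$
Their calculation rests on the Noether--Lefschetz theory of $K3$ surfaces \cite{MP}, so it is confined to
quartics. To our knowledge, the literature contains neither a value of $\delta_d(\PP^3)$ with $d\geq5$ nor the
order of growth of these numbers.

B\'ezout's theorem bounds the degree from above. The difficulty is in bounding it from below, because the
rational map $A\mapsto\det A$ is undefined on all linear spaces of singular matrices, and this base
locus could absorb most of the B\'ezout number. The main result of the paper is that the loss is only
exponential in the dimension. We prove this for every ambient variety of dimension at least three, with
constants independent of the variety.

\subsection{Degrees of determinantal loci}
We write $\log$ for the natural logarithm and $e$ for its base. A subvariety of $\PP^n$ is
\emph{nondegenerate} if it lies in no hyperplane.

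\begin{Thm}\label{Main}
Let $Y\subset\PP^n$ be irreducible and nondegenerate, with $\dim Y\geq3$. Let $d\geq4$ and put
$N=(n-1)d^2+1$. Then $\cD_d(Y)$ has dimension $N$, and
$$
\tfrac12\,16^{-d^2}d^{-6d\log d}\,\bigl(e^{-3/2}d\bigr)^{N-1}\;\leq\;\delta_d(Y)\;\leq\;
\left(\frac{(n-1)^{n-1}}{n^n}\right)^{\binom{d-1}{2}}d^N .
$$
In particular, there is a constant $c>0$, independent of $Y$, $n$, and $d$, such that
$$(cd)^N\leq\delta_d(Y)\leq d^N.$$
\end{Thm}

The last assertion follows from the preceding one because $N>2d^2$.

\begin{Rmk}
No smoothness or normality of $Y$ is assumed. The hypothesis on the dimension cannot be dropped, since
$\delta_d(\PP^2)=1$. For $Y=\PP^n$ the formula for the dimension is that of \cite{RV}.
\end{Rmk}

\subsection{Numerical consequences}

\subsubsection{Linear determinantal surfaces}
Take $Y=\PP^3$. Since $4e^{3/2}<18$ and $(4/27)^{1/4}<5/8$, we obtain the leading term of
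$\log\delta_d(\PP^3)$, together with the order and the sign of the next one.

\begin{Cor}
For all sufficiently large $d$,
$$\left(\frac d{18}\right)^{2d^2}\leq\delta_d(\PP^3)\leq\left(\frac{5d}8\right)^{2d^2}.$$
More generally, for fixed $Y$ as in Theorem \ref{Main} and $d\to\infty$,
$$\log\delta_d(Y)=(n-1)d^2\log d-\Theta(d^2).$$
\end{Cor}

\subsubsection{Entries of higher degree}
For $d\geq4$ and $l\geq1$, the surfaces defined by $d\times d$ determinants of forms of degree $l$ are dense
in a component of the Noether--Lefschetz locus in degree $dl$, by \cite[Corollary 1]{LLV}. We apply Theorem
\ref{Main} to the $l$-th Veronese embedding of $\PP^3$.

\begin{Cor}
The closure of this component has degree between $(cd)^N$ and $d^N$, where
$N=\left(\binom{l+3}3-2\right)d^2+1$ and $c>0$ is independent of $d$ and $l$.
\end{Cor}

\subsection{Relation with the Hitchin system}
Let $C$ be a smooth projective curve of genus $g\geq3$, with canonical bundle $K$. A Higgs field on the
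trivial bundle of rank $s$ is an element $\varphi\in H^0(K)\otimes\gl_s$. The coefficients of
$\det(\lambda-\varphi)$ give the restriction of Hitchin's map \cite{Hi} to these fields,
\begin{equation}\label{hitchin}
h_s:\ \cX_s(C):=(H^0(K)\otimes\gl_s)\git\GL_s\longrightarrow\cB_s(C):=\bigoplus_{k=1}^sH^0(K^k).
\end{equation}
Both sides are irreducible of dimension $(g-1)s^2+1$. Let $\eta_s(C)$ be the degree of $h_s$. The lower
bound in Theorem \ref{Main} is deduced from the following estimate.

\begin{Thm}\label{Hitchin}
If $C$ is not hyperelliptic, then $h_s$ is dominant for every $s\geq1$, and
$$\log\eta_s(C)\geq(g-1)\left(s^2\log\frac{s}{4e^{3/2}}-3s\log^2s\right).$$
\end{Thm}

Only $g=3$ is needed for Theorem \ref{Main}, but the proof passes through curves of arbitrarily large
genus. The theorem also has a consequence for $K3$ surfaces. On these the determinants fill the whole linear
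system, and the number of interest is that of the representations of a given curve.

\begin{Cor}\label{K3}
Let $Y\subset\PP^g$ be a smooth nondegenerate $K3$ surface of degree $2g-2$, let $d\geq1$, and put
$N=(g-1)d^2+1$. A general curve in $|\cO_Y(d)|$ is cut out by a $d\times d$ determinant of linear forms. Up
to the action of $\GL_d\times\GL_d$, the number of its representations in this form lies between $(cd)^N$ and
$d^N$, with $c>0$ an absolute constant.
\end{Cor}

\subsection{Final remarks}
We do not obtain an exact formula for $\delta_d(Y)$. In each degeneration we keep one component of the limit
and discard the others. In particular, we do not compute $\delta_5(\PP^3)$, and we do not know whether
$\delta_d(Y)^{1/N}/d$ converges as $d\to\infty$.

\section{The Hitchin map on the trivial bundle}\label{sec:Hitchin}

\subsection{Overview}
This section contains the proof of Theorem \ref{Hitchin}. Near the direct sum of $s$ copies of a rank two
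Higgs field, a rescaling turns $h_{2s}$ into the map $h_s$ of the spectral curve. We then let the spectral
curve acquire nodes. Each node contributes a factor
\begin{equation}\label{M}
M_s:=\prod_{j=1}^sj^{\,2(s-j)+1},
\end{equation}
which is independent of the curve and is identified by a problem about two pencils of matrices. What remains
is the map $h_s$ of the normalization, and the procedure can be repeated. The same factor will appear again in
\S\ref{sec:projection}.

Since $2(s-j)+1=\int_{j-1}^j2(s-x)\,dx$, we have
\begin{equation}\label{Mbound}
\log M_s\geq\int_0^s2(s-x)\log x\,dx=s^2\left(\log s-\tfrac32\right).
\end{equation}

\subsection{Set-up and conventions}
We work over $\CC$ and use the following conventions.
\begin{itemize}
\item The degree of an affine variety is that of its projective closure. A morphism between irreducible
varieties of the same dimension has degree zero if it is not dominant.

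\item For $n\geq2$ we put $\cX_{n,s}=\gl_s^{\,n}\git\GL_s$, the action being simultaneous conjugation. This
variety is irreducible of dimension $(n-1)s^2+1$. A tuple is \emph{simple} if its members have no common
invariant subspace other than $0$ and $\CC^s$. The simple tuples form a principal $\mathrm{PGL}_s$-bundle over
a smooth dense open subset of $\cX_{n,s}$.

\item We define $h_s$ and $\eta_s$ by \eqref{hitchin} also for irreducible nodal curves. Then $K$ is the
dualizing sheaf and $g$ the arithmetic genus.

\item A point of $\cB_s(C)$ is written as a monic polynomial $p(\lambda)$, where $\lambda$ is the
tautological section on the total space of $K$. Its zero locus is the \emph{spectral curve}. For $C$ smooth and
$p$ general, the spectral curve is smooth and connected \cite{BNR}.
\end{itemize}

If an affine linear map induces a dominant, generically finite morphism $V\to V'$ of degree $k$ between
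irreducible affine varieties, then
\begin{equation}\label{linear}
\deg V\geq k\deg V'.
\end{equation}
Indeed, a general zero-dimensional linear section of $V'$ pulls back to a linear section of $V$ consisting of
$k\deg V'$ points.

\subsection{Degrees under degeneration}
We compare degrees by placing a map in a one-parameter family, as in MacPherson's graph construction
\cite[\S18.1]{Fu}. Only the distinguished component of the limit is needed, and for it the following
statement suffices.

\begin{Lemma}\label{graph}
Let $X$ be an irreducible variety, $(T,0)$ a smooth connected pointed curve, and $F:X\times T\to\CC^k$ a
morphism. Let $V_t$ be the closure of the image of $F_t=F(\cdot,t)$.
\begin{enumerate}
\item[(i)] If $\dim X=k$, then $\deg F_t\geq\deg F_0$ for $t$ near $0$.
\item[(ii)] For general $t$ we have $\dim V_t\geq\dim V_0$. If equality holds, then $\deg V_t\geq\deg V_0$.
\end{enumerate}
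\end{Lemma}

\begin{proof}
For (i), the fiber of $F_0$ over a general $y$ consists of $\deg F_0$ smooth points of $X$ at which $F_0$ is
\'etale. By the implicit function theorem they deform to distinct points of $F_t^{-1}(y)$ at which $F_t$ is
\'etale.

For (ii), the closure of $\{(F_t(x),t)\}$ in $\PP^k\times T$ is irreducible and dominates $T$, so it is flat
over $T$. Its general fiber is the projective closure of $V_t$. Its fiber over $0$ has the same dimension and
degree, and contains $V_0$.
\end{proof}

\begin{Lemma}\label{multiplicity}
Let $X$ be irreducible of dimension $k$ and let $F=(F_1,\dots,F_k):X\to\CC^k$ be a morphism. Suppose that
$F^{-1}(0)$ has $r$ isolated points which are smooth on $X$, and that $F_i$ vanishes to order at least $a_i$ at
each of them. Then $\deg F\geq r\,a_1\cdots a_k$.
\end{Lemma}

\begin{proof}
Near each of these points $F$ is a finite map of analytic germs. Its local degree is the intersection
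multiplicity of the divisors $F_i=0$, which is at least $a_1\cdots a_k$ by \cite[Corollary 12.4]{Fu}. Now count
the preimages of a general point near $0$.
\end{proof}

\subsection{Isospectral pencils}
For $A,X\in\gl_s$ and $1\leq j\leq k\leq s$, let $f_{k,j}(A,X)$ be the coefficient of $\tau^j$ in
$\tr(A+\tau X)^k$. These are the argument shift polynomials of Mishchenko and Fomenko \cite{MF}; see \cite{CR}
for a study of their level sets. Put
$$Z_A=\{X\in\gl_s\mid f_{k,j}(A,X)=0\text{ for all }k,j\}.$$
Thus $X\in Z_A$ exactly when the characteristic polynomial of $A+\tau X$ is independent of $\tau$. The set
$Z_A$ is a closed cone. It consists of nilpotent matrices, since $f_{k,k}=\tr X^k$.

The next lemma is an analogue of the isotropy of the global nilpotent cone, due to Laumon \cite{La}. As in
Ginzburg's proof of that theorem \cite{Gi}, we use an invariant flag.

\begin{Lemma}\label{isotropic}
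If $A$ has distinct eigenvalues and $O$ is a nilpotent orbit, then $\dim(Z_A\cap O)\leq\frac12\dim O$.
\end{Lemma}

\begin{proof}
We may assume that $A=\mathrm{diag}(a_1,\dots,a_s)$. Give the adjoint orbit of a matrix $b_0$ its
Kirillov--Kostant symplectic form, normalized so that its pull-back under $k\mapsto kb_0k^{-1}$ is
$d\tr(b_0k^{-1}dk)$. Let $\mathfrak n$ be the space of strictly upper triangular matrices. We use the following
fact \cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}: if $H$ is diagonal, then the symplectic form of an adjoint
orbit vanishes on every smooth locally closed subvariety of its intersection with $H+\mathfrak n$.

Let $V$ be a smooth dense open subset of an irreducible component of $Z_A\cap O$. Put $O_0=O$, and for
$z\neq0$ let $O_z$ be the orbit of $zA$. For every $z\in\CC$ we have a morphism
$$\iota_z:V\to O_z,\qquad X\mapsto X+zA.$$
Let $\Omega(z)$ be the pull-back of the symplectic form under $\iota_z$. We claim that, after shrinking $V$, it
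depends holomorphically on $z\in\CC$.

For $z\neq0$ the eigenlines of $X+zA$ with eigenvalues $za_1,\dots,za_s$, taken in this order, define a complete
flag. This gives a morphism from $V\times\CC^*$ to the flag variety. The target is projective, so the morphism
extends over the generic point of $V\times\{0\}$. After shrinking $V$ it is defined on $V\times\CC$. Locally we
can therefore choose a holomorphic function $G(X,z)\in\GL_s$ such that
$$b:=G^{-1}(X+zA)G\in O_z\cap(zA+\mathfrak n).$$
Fix $z$ and write locally $b=kb_0k^{-1}$ with $b_0$ constant. Differentiating along $V$, we find
$$\Omega(z)=d\tr\bigl(b_0(Gk)^{-1}d(Gk)\bigr)=d\tr(b\,G^{-1}dG)+d\tr(b_0k^{-1}dk).$$
The last term is the pull-back of the symplectic form under $b$, so it vanishes by the fact recalled above. The
remaining term is holomorphic in $z$, which proves the claim.

For $z\neq0$, the form $\Omega(z)$ is $z$ times the pull-back of the symplectic form of $O_1$ under
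$X\mapsto A+X/z$. Its value on a fixed pair of tangent vectors is therefore $O(1/z)$ as $z\to\infty$. By
Liouville's theorem $\Omega(z)=0$ for all $z$. At $z=0$ this says that $V$ is isotropic in $O$.
\end{proof}

\begin{Prop}\label{pencils}
The pairs $(A,B)$ with $Z_A\cap Z_B=\{0\}$ form a dense open subset of $\gl_s\times\gl_s$.
\end{Prop}

\begin{proof}
The condition is open because the equations are homogeneous in $X$. To find one such pair, let $A$ have
distinct eigenvalues and take $B=GAG^{-1}$, so that $Z_B=GZ_AG^{-1}$. For a nonzero nilpotent orbit $O$, the
variety $\PP(O)$ is homogeneous of dimension $\dim O-1$. By Lemma \ref{isotropic}, its subset
$\PP(Z_A\cap O)$ has dimension at most $\frac12\dim O-1$. By Kleiman's transversality theorem \cite{Kl}, this
subset is disjoint from its general translate. There are finitely many nilpotent orbits, so a general $G$ works.
\end{proof}

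\subsection{Raising the rank by one}
In \cite{Be2}, Beauville proved generic finiteness of the theta map in genus two by induction on the rank. We
also argue by induction, starting from split Higgs fields.

\begin{Prop}\label{monotone}
If $C$ is smooth and not hyperelliptic, then
$$1=\eta_1(C)\leq\eta_2(C)\leq\eta_3(C)\leq\cdots.$$
\end{Prop}

\begin{proof}
The equality is clear. Assume that $\eta_s(C)>0$. Let $p\in\cB_s(C)$ be general, with spectral curve $\Sigma$,
and let $\omega\in H^0(K)$ be general. Let $\varphi$ represent one of the $\eta_s(C)$ points over $p$. For
$\xi\in H^0(K)\otimes\gl_s$, $\theta\in H^0(K)$, a column $u\in H^0(K)^s$, and a row $v\in H^0(K)^s$, put
$$\Phi_t=\begin{pmatrix}\varphi+t\xi&tu\\ v&\omega+t\theta\end{pmatrix}.$$
Then $\det(\lambda-\Phi_t)=(\lambda-\omega)p+tQ+O(t^2)$, where
\begin{equation}\label{Q}
Q(\xi,\theta,u,v)=(\lambda-\omega)\,dh_s(\xi)-\theta p-v\adj(\lambda-\varphi)u .
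\end{equation}
We show that $Q$ is a dominant map to the vector space $\bigoplus_{k=1}^{s+1}H^0(K^k)\lambda^{s+1-k}$.

{\it Step 1: Restriction to a finite set.}
Substituting $\lambda=\omega$ maps this vector space onto $H^0(K^{s+1})$. Since $dh_s$ is surjective at
$\varphi$, the first term of \eqref{Q} fills the kernel. The zero divisor $Z$ of $p(\omega)\in H^0(K^s)$
consists of $2r$ distinct points, where $r=s(g-1)\geq2$. The second term of \eqref{Q} fills the kernel of the
restriction
$$H^0(K^{s+1})\to H^0(K^{s+1}|_Z)\cong\CC^Z.$$
By the residue theorem and $h^1(K)=1$, the image of the restriction is a hyperplane $\Pi$ whose equation has all
its coefficients nonzero. It remains to see that the third term dominates $\Pi$.

At each point of $Z$ the matrix $\omega-\varphi$ has corank one, so its adjugate has rank one. Let $U\subset\CC^Z$
be the image of $H^0(K)^s$ in the cokernel of $\omega-\varphi:\cO^s\to K^{\oplus s}$, and define $U'$ in the same
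way from the transpose. Both have dimension $sg-s=r$. In suitable trivializations the third term is the
coordinatewise product
\begin{equation}\label{product}
U\times U'\to\Pi,\qquad(a,b)\mapsto ab.
\end{equation}
Maps of this kind occur in the count of critical points of products of powers of linear forms \cite{OT}. We
check dominance directly.

{\it Step 2: Uniform position.}
Since $C$ is not hyperelliptic, $\lambda$ and $H^0(K)$ embed $\Sigma$ in a projective space, and $Z$ is identified
with the general hyperplane section $\lambda=\omega$. The space $U$ is the restriction to $Z$ of a fixed space of
sections of the line bundle $\mathrm{coker}(\lambda-\varphi)$ on $\Sigma$. The monodromy of a general hyperplane
section is the full symmetric group \cite[Chapter III, \S1]{ACGH}. Hence all the projections of $U$ to $r$ of the
coordinates have the same rank, and so all of them are isomorphisms. It follows that every subset of $Z$ with
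$r+1$ elements is the support of a vector in $U$. The same holds for $U'$.

Write $Z=I\cup J$ with $|I|=|J|=r+1$, so that $|I\cap J|=2$. Choose $a\in U$ with support $I$ and $b\in U'$ with
support $J$. The image of the differential of \eqref{product} at $(a,b)$ is $aU'+bU$. Each summand has dimension
$r$. Their intersection lies in $\Pi$ and is supported on $I\cap J$, so it has dimension at most one. Thus
$aU'+bU=\Pi$, and $Q$ is dominant.

{\it Step 3: Counting.}
Choose a general $y$, so that for each of the finitely many $\varphi$ the map $Q$ takes the value $y$ at a point
where it is a submersion. For small $t\neq0$, the implicit function theorem gives for each $\varphi$ a solution of
$$\det(\lambda-\Phi_t)=(\lambda-\omega)p+ty$$
at which the characteristic polynomial is a submersion. As $t\to0$ the classes of these solutions tend to the
distinct points $[\varphi\oplus\omega]$ of $\cX_{s+1}(C)$. Hence all points of a nonempty analytic open subset of
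$\cB_{s+1}(C)$ have at least $\eta_s(C)$ preimages.
\end{proof}

\subsection{Passing to a spectral curve}

\begin{Prop}\label{spectral}
Let $C$ be smooth and not hyperelliptic, and let $\Sigma$ be the spectral curve of a general $p\in\cB_2(C)$. Then
$\eta_{2s}(C)\geq\eta_s(\Sigma)$.
\end{Prop}

\begin{proof}
The curve $\Sigma$ has genus $4g-3$. Its canonical bundle is the pull-back of $K^2$, and
$$H^0(K_\Sigma^k)=H^0(K^{2k})\oplus\lambda H^0(K^{2k-1}).$$
By repeated division, every $P\in\cB_{2s}(C)$ has a unique expansion
\begin{equation}\label{expansion}
P=p^s+c_1p^{s-1}+\dots+c_s,\qquad c_k\in H^0(K_\Sigma^k).
\end{equation}
This gives an affine linear isomorphism $\cB_{2s}(C)\cong\cB_s(\Sigma)$.

By Proposition \ref{monotone}, $p$ is the characteristic polynomial of a simple field $\varphi_0$ at which $h_2$ is
\'etale. Let $W\subset H^0(K)\otimes\gl_2$ be a complement to $[\gl_2,\varphi_0]$. The negative of the differential of
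$h_2$ is then an isomorphism
$$\kappa:W\to H^0(K_\Sigma),\qquad\kappa(\xi)=\tr(\adj(\lambda-\varphi_0)\xi).$$
It identifies $(W\otimes\gl_s)\git\GL_s$ with $\cX_s(\Sigma)$. The field $\varphi_0\otimes1$ of rank $2s$ has a closed
orbit, stabilizer $\GL_s$, and normal space $W\otimes\gl_s$. By Luna's slice theorem \cite{Lu}, the morphism
$$\nu:(W\otimes\gl_s)\git\GL_s\to\cX_{2s}(C),\qquad\psi\mapsto\varphi_0\otimes1+\psi$$
is \'etale at the origin. It is therefore an analytic isomorphism near the origin.

Let $c_k(t\psi)$ be the coefficients in the expansion \eqref{expansion} of
$$P_t(\lambda)=\det(\lambda-\varphi_0\otimes1-t\psi).$$
We calculate their leading terms in $t$ at a point of $C$ where $\varphi_0$ has distinct eigenvalues $\lambda_+$ and
$\lambda_-$. In an eigenbasis,
$$P_t(\lambda)=\det\begin{pmatrix}\lambda-\lambda_+-t\psi_{++}&-t\psi_{+-}\\
-t\psi_{-+}&\lambda-\lambda_--t\psi_{--}\end{pmatrix}.$$
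Thus $P_t$ lies in both ideals $(\lambda-\lambda_\pm,t)^s$. For $j\leq s$ the coefficient of $t^j$ in $P_t$ is then
divisible by $p^{s-j}$, and so $c_k(t\psi)$ is divisible by $t^k$. Consequently the family of maps
$$F_t(\psi)=\bigl(t^{-k}c_k(t\psi)\bigr)_{1\leq k\leq s}$$
extends to $t=0$. Write $F_0=(\bar c_k)_k$. Substitute $\lambda=\lambda_++tw/(\lambda_+-\lambda_-)$ in $t^{-s}P_t$ and let
$t\to0$. Since $p/t\to w$, the two expressions for $P_t$ give
$$w^s+\sum_k\bar c_k(\lambda_+)w^{s-k}=\det\bigl(w-(\lambda_+-\lambda_-)\psi_{++}\bigr).$$
The matrix $(\lambda_+-\lambda_-)\psi_{++}$ is the value of $(\kappa\otimes1)\psi$ at the point $\lambda_+$ of $\Sigma$. Hence
$F_0$ is the map $h_s$ of the curve $\Sigma$.

For general $y$, the $\eta_s(\Sigma)$ points of $F_0^{-1}(y)$ deform to distinct smooth isolated points $\psi_i(t)$ of
$F_t^{-1}(y)$. For small $t\neq0$ the points $t\psi_i(t)$ are distinct and close to the origin. Their images under
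$\nu$ are distinct smooth isolated points of a single fiber of $h_{2s}$. Lemma \ref{multiplicity} finishes the proof.
\end{proof}

\subsection{The contribution of a node}

\begin{Prop}\label{node}
Let $\Sigma$ be an irreducible curve whose singularities are $m$ nodes. Suppose that its normalization
$\widetilde C$ has genus at least three and is not hyperelliptic. Then
$$\eta_s(\Sigma)\geq M_s^{\,m}\,\eta_s(\widetilde C).$$
\end{Prop}

\begin{proof}
We replace the coefficients of the characteristic polynomial by the power sums $\tr\Phi^k$. By Newton's identities
this changes $h_s$ by a polynomial automorphism of its target.

Let $p_i,q_i\in\widetilde C$ be the points over the $i$-th node, and fix local coordinates at them. A section of
$K_\Sigma^k$ is a $k$-differential on $\widetilde C$ with poles of order at most $k$ at these points, whose coefficients
of order $-k$ at $p_i$ and $q_i$ agree up to the sign $(-1)^k$. So each node gives $2k-1$ polar coefficients: two of
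each order $-1,\dots,-(k-1)$, and one of order $-k$. Their common kernel is $H^0(K_{\widetilde C}^k)$, which has
codimension $(2k-1)m$. The polar coefficients are therefore independent, and we complete them to linear coordinates
on $\cB_s(\Sigma)$.

Let $y$ be a general point of $\cB_s(\widetilde C)\subset\cB_s(\Sigma)$, and let $\varphi$ represent one of its
$\eta_s(\widetilde C)$ preimages in $\cX_s(\widetilde C)\subset\cX_s(\Sigma)$. All these preimages lie in any dense open
subset of $\cX_s(\widetilde C)$ fixed in advance. Thus $\varphi$ is simple, and it is a smooth point of $\cX_s(\Sigma)$.
The canonical system of $\widetilde C$ separates $p_i$ and $q_i$, so by Proposition \ref{pencils} we also have
\begin{equation}\label{generic}
Z_{\varphi(p_i)}\cap Z_{\varphi(q_i)}=\{0\}\qquad\text{for all }i.
\end{equation}

Consider a field $\Phi\in H^0(K_\Sigma)\otimes\gl_s$ near $\varphi$, with residue $X_i$ at $p_i$ and $-X_i$ at $q_i$. Near
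$p_i$ write $\Phi=(X_i/z+A(z))\,dz$ with $A(z)$ holomorphic. For $1\leq j\leq k$, the coefficient of $z^{-j}$ in
$\tr\Phi^k$ is
\begin{equation}\label{polar}
f_{k,j}(A(0),X_i)+O(|X_i|^{j+1}).
\end{equation}
There is a similar formula at $q_i$.

We claim that $[\varphi]$ is isolated in the fiber over $y$ in $\cX_s(\Sigma)$. Otherwise there is a sequence of fields
in this fiber which converges to $\varphi$ and has no member conjugate to $\varphi$. The fiber in $\cX_s(\widetilde C)$ is
finite. After passing to a subsequence we may therefore assume that $X_i\neq0$ for a fixed $i$, and that $X_i/|X_i|$
converges to some $X\neq0$. All polar coefficients vanish along the sequence. Dividing \eqref{polar} by $|X_i|^j$ and
taking the limit gives $X\in Z_{\varphi(p_i)}$. In the same way $X\in Z_{\varphi(q_i)}$, which contradicts \eqref{generic}.

By \eqref{polar}, a polar coefficient of order $-j$ vanishes at $[\varphi]$ to order at least $j$. As $k$ runs from $1$ to
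$s$, each node has $2(s-j)+1$ such coefficients. Now apply Lemma \ref{multiplicity} to $h_s-y$.
\end{proof}

\subsection{Proof of Theorem \ref{Hitchin}}
Dominance is part of Proposition \ref{monotone}. For the estimate, choose a line bundle $L$ of order two on $C$. If
$K\otimes L$ had a base point $x$, then $L\cong\cO(x'-x)$ for some $x'\neq x$, and $C$ would be hyperelliptic. Hence
$K\otimes L$ has a section $\sigma$ with $2g-2$ simple zeros.

The spectral curve $\Sigma_0$ of $\lambda^2-\sigma^2$ is irreducible and has $2g-2$ nodes. Its normalization $\widetilde C$ is
the \'etale double cover defined by $L$, of genus $2g-1$. It is not hyperelliptic, since a curve covered by a hyperelliptic
curve has gonality at most two.

Join $\lambda^2-\sigma^2$ to a general point of $\cB_2(C)$ by a line. Near $\Sigma_0$ this gives a family of stable curves
$\Sigma_t$, in which the spaces $H^0(K_{\Sigma_t}^k)$ form vector bundles. After trivializing them, Lemma \ref{graph}(i) gives
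$\eta_s(\Sigma_t)\geq\eta_s(\Sigma_0)$. Together with Propositions \ref{spectral} and \ref{node}, this yields
\begin{equation}\label{recursion}
\eta_{2s}(C)\geq M_s^{\,2g-2}\,\eta_s(\widetilde C).
\end{equation}

Let $a(s)\geq0$ be the infimum of $\log\eta_s(C)/(g-1)$ over all smooth nonhyperelliptic curves of all genera $g\geq3$. For
$s\geq2$ put $k=\lfloor s/2\rfloor$. By Proposition \ref{monotone}, \eqref{recursion}, and \eqref{Mbound},
$$a(s)\geq2k^2\left(\log k-\tfrac32\right)+2a(k).$$
The function $b(x)=x^2\log(x/(4e^{3/2}))$ satisfies
$$b(2k)=2k^2\left(\log k-\tfrac32\right)+2b(k),\qquad b'(x)\leq2x\log x.$$
Therefore
$$b(s)-a(s)\leq2\bigl(b(k)-a(k)\bigr)+2s\log s.$$
Since $b(1)-a(1)<0$, induction gives
$$b(s)-a(s)\leq2s\log s\,\log_2s\leq3s\log^2s.$$
This is the required estimate. \qed

\section{Proof of Theorem \ref{Main}}

\subsection{Overview}
The upper bound follows from the Hilbert series of matrix invariants. For the lower bound we first treat $Y=\PP^3$, by
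restricting determinants to the cone over a plane quartic. We then reduce an arbitrary $Y$ to $\PP^3$ by successive
projections from points. Each projection accounts for a factor $M_d$.

We write $\widehat\cD_d(Y)$ for the affine cone over $\cD_d(Y)$. After multiplying a general matrix $A(x)$ by $A_0^{-1}$, we
see that $\cD_d(Y)$ is dominated by $\cX_{n,d}$ through
\begin{equation}\label{chi}
\chi(A_1,\dots,A_n)=\det(x_0+x_1A_1+\dots+x_nA_n).
\end{equation}
In particular $\dim\cD_d(Y)\leq N$.

\subsection{The upper bound}

\begin{Lemma}\label{upper}
Put $\mu=(n-1)^{n-1}/n^n$. If $\dim\cD_d(Y)=N$, then $\delta_d(Y)\leq\mu^{\binom{d-1}2}d^N$.
\end{Lemma}

\begin{proof}
Let $R$ be the coordinate ring of $\cX_{n,d}$, graded by degree in the matrix entries. Let $H(t)$ be its Hilbert series, and
put $\alpha=\lim_{t\to1}(1-t)^NH(t)$. Then $\dim R_{\leq j}\sim\alpha j^N/N!$. Pull-back by \eqref{chi} embeds the degree $k$ part
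of the homogeneous coordinate ring of $\cD_d(Y)$ in $R_{\leq kd}$. Hence $\delta_d(Y)\leq\alpha d^N$.

For $0<t<1$, the Molien--Weyl formula gives
$$H(t)=\frac{t^{-\binom d2}}{d!\,(1-t)^{N+d-1}}\int\prod_{i<j}\frac{w_{ij}}{(1+w_{ij})^n},\qquad
w_{ij}=\frac{t\,|z_i-z_j|^2}{(1-t)^2}.$$
The integral is over $|z_1|=\dots=|z_d|=1$, with Haar probability measure. The maximum of $w/(1+w)^n$ for $w\geq0$ is $\mu$.
We use this bound for the $\binom{d-1}2$ factors with $j>i+1$. We bound each remaining factor by $1/(1+w_{i,i+1})$, whose mean is
$(1-t)/(1+t)$. The $d-1$ ratios $z_i/z_{i+1}$ are independent, so $\alpha\leq\mu^{\binom{d-1}2}$.
\end{proof}

\subsection{Surfaces in \texorpdfstring{$\PP^3$}{P3}}
We need to know how many matrices give the same surface. For this we use a theorem of Lopez \cite[Corollary II.3.8]{Lo}. Let
$d\geq4$ and let $\Gamma\subset\PP^3$ be a smooth irreducible curve whose ideal is generated in degrees at most $d-1$. The
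theorem says that a very general surface of degree $d$ containing $\Gamma$ is smooth, with Picard group freely generated by
$\Gamma$ and the hyperplane class $H$. As in \cite[\S1]{LLV}, take for $\Gamma$ the curve defined by the maximal minors of a
general $d\times(d-1)$ matrix of linear forms. The surfaces of degree $d$ containing it are the determinants obtained by adding a
column. So a very general member of $\cD_d(\PP^3)$ is smooth, with Picard group $\mathbb Z^2$.

\begin{Lemma}\label{two}
Let $n=3$ and $d\geq4$.
\begin{enumerate}
\item[(i)] The map $\chi$ has degree two onto its image.
\item[(ii)] If $(A,B,X)$ is general and $\chi(A,B,X')=\chi(A,B,X)$, then $X'=X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S$ be a very general member of $\cD_d(\PP^3)$. For any linear matrix whose determinant defines $S$, the cokernel of
$\cO(-1)^d\to\cO^d$ is a line bundle $L$ on $S$, see \cite{Be1}. The matrix is the minimal free resolution of
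$\bigoplus_kH^0(L(k))$, so $L$ determines it up to $\GL_d\times\GL_d$. With the normalization $A_0=1$, it is determined up to
conjugation. The Hilbert polynomial of $L$ is fixed and $K_S=(d-4)H$, so $L\cdot H$ and $L^2$ are fixed. By the Hodge index
theorem, at most two classes in a Picard group of rank two have these invariants. Thus $\chi$ is generically finite, of degree
at most two.

A general pair $(A,B)$ is not conjugate to $(A^T,B^T)$. Indeed, take $A$ diagonal with distinct entries. A conjugating matrix
would be diagonal, and this forces $b_{12}b_{23}b_{31}=b_{21}b_{32}b_{13}$. Hence the fiber through a general triple $(A,B,X)$
consists of its class and the class of its transpose, which proves (i). In (ii), the triple $(A,B,X')$ is simple and cannot be
conjugate to the transposed triple. So it is conjugate to $(A,B,X)$. The conjugating matrix commutes with $A$ and $B$, and is
therefore scalar.
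\end{proof}

\begin{Prop}\label{P3}
For $d\geq4$ the variety $\cD_d(\PP^3)$ has dimension $2d^2+1$, and
$$\delta_d(\PP^3)\geq\tfrac12\,d^{-6d\log d}\left(\frac d{4e^{3/2}}\right)^{2d^2}.$$
\end{Prop}

\begin{proof}
The dimension is given by Lemma \ref{two}(i). Let $V$ be the affine part of $\cD_d(\PP^3)$ on which the coefficient of $x_0^d$
is $1$. Take a smooth plane quartic $C$ and a basis $\omega_1,\omega_2,\omega_3$ of $H^0(K)$, so that $\cX_{3,d}=\cX_d(C)$. The
substitution $x_0=\lambda$, $x_i=-\omega_i$ defines an affine linear map $V\to\cB_d(C)$. Its composition with $\chi$ is $h_d$, so it
is dominant of degree $\eta_d(C)/2$. Now use \eqref{linear} and Theorem \ref{Hitchin} with $g=3$.
\end{proof}

\subsection{Projection from a point}\label{sec:projection}
Let $Y\subset\PP^n$ be an irreducible nondegenerate threefold, with $n\geq4$, and let $p\in Y$ be a smooth point. Denote by
$Y'\subset\PP^{n-1}$ the closure of the image of $Y$ under projection from $p$. A cone which is smooth at its vertex is a linear
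space, so $Y$ is not a cone with vertex $p$. Hence $Y'$ is again an irreducible nondegenerate threefold.

\begin{Prop}\label{projection}
Let $d\geq4$ and assume that $\dim\cD_d(Y')=N-d^2$. Then $\dim\cD_d(Y)=N$ and
$$\delta_d(Y)\geq M_d\,\delta_d(Y').$$
\end{Prop}

\begin{proof}
Choose coordinates in which $p=(0:\dots:0:1)$ and the projective tangent space of $Y$ at $p$ is
$$\Lambda=\{x_3=\dots=x_{n-1}=0\}.$$
We regard $Y'$ as a subvariety of the hyperplane $x_n=0$.

{\it Step 1: The degeneration.}
For $t\neq0$ let $Y_t$ be the image of $Y$ under
$$(x_0:\dots:x_{n-1}:x_n)\mapsto(x_0:\dots:x_{n-1}:tx_n).$$
The subspaces $I_t=I_d(Y_t)$ have a limit $I_0$ in the Grassmannian of $S_d$. As $t\to0$, the image of a fixed point of
$Y\setminus\{p\}$ tends to its projection. If $(tv+O(t^2):1)$ is an arc in $Y$ through $p$, its image tends to $(v:1)$. Every form
in $I_0$ therefore vanishes on $Y'\cup\Lambda$.

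Trivialize the vector bundle with fibers $S_d/I_t$ over the affine line, and let $F_t(A)$ be the class of $\det A(x)$ in
$S_d/I_t$. Let $V_t$ be the closure of the image of $F_t$. For $t\neq0$ it is linearly isomorphic to $\widehat\cD_d(Y)$, so its
dimension is at most $N+1$. By Lemma \ref{graph}(ii), we have $\dim V_0\leq N+1$, and it is enough to prove that
\begin{equation}\label{goal}
\dim V_0=N+1,\qquad\deg V_0\geq M_d\,\delta_d(Y').
\end{equation}

{\it Step 2: The contribution of the tangent space.}
Define a linear map
$$\rho:S_d/I_0\longrightarrow S_d/I_d(Y')\oplus\CC^{d^2}$$
as follows. Its first component is restriction to $Y'$. Its second component records the coefficients, in the restriction to
$\Lambda$, of the degree $d$ monomials
$$x_0^ax_1^bx_n^j\quad\text{and}\quad x_0^ax_2^bx_n^j,\qquad j\geq1.$$
For each $j$ there are $2(d-j)+1$ distinct monomials of this kind, and there are $d^2$ in all.

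Fix general matrices $A_0,\dots,A_{n-1}$ and let $A_n$ vary. The first component of $\rho(F_0(A))$ is then a fixed general point of
$\widehat\cD_d(Y')$. The second component consists of $d^2$ homogeneous polynomials in the entries of $A_n$, of which $2(d-j)+1$ have
degree $j$. They all vanish if and only if
$$A_0^{-1}A_n\in Z_{A_0^{-1}A_1}\cap Z_{A_0^{-1}A_2}.$$
By Proposition \ref{pencils} this happens only for $A_n=0$. So these polynomials define a finite map $\gl_d\to\CC^{d^2}$, and by
B\'ezout's theorem its degree is $M_d$.

It follows that $\rho$ induces a dominant map
$$V_0\longrightarrow\widehat\cD_d(Y')\times\CC^{d^2}.$$
The target has dimension $N+1$ and degree $\delta_d(Y')$. Hence $\dim V_0=N+1$, and the map is generically finite. Over a general
point of $\CC^{d^2}$ there are $M_d$ values of $A_n$, and each of them makes $(A_0^{-1}A_1,A_0^{-1}A_2,A_0^{-1}A_n)$ a general triple.
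By Lemma \ref{two}(ii), the corresponding determinants have distinct restrictions to $\Lambda$. They are therefore distinct points of
$V_0$. So the map has degree at least $M_d$, and \eqref{goal} follows from \eqref{linear}.
\end{proof}

\subsection{Conclusion of the proof}
If $\dim Y=3$, then $n-3$ successive projections take $Y$ to $\PP^3$. Propositions \ref{P3} and \ref{projection} give
$\dim\cD_d(Y)=N$ and
$$\delta_d(Y)\geq M_d^{\,n-3}\,\delta_d(\PP^3).$$
By \eqref{Mbound} and Proposition \ref{P3}, the right-hand side is at least
$$\tfrac12\,d^{-6d\log d}\,16^{-d^2}\bigl(e^{-3/2}d\bigr)^{(n-1)d^2}.$$

If $\dim Y>3$, choose an irreducible nondegenerate threefold $Y_1\subset Y$, for instance a general complete intersection of high
degree. Restriction to $Y_1$ is a dominant linear map $\widehat\cD_d(Y)\to\widehat\cD_d(Y_1)$. The target has dimension $N+1$ and the
source has dimension at most $N+1$. Hence $\dim\cD_d(Y)=N$, and $\delta_d(Y)\geq\delta_d(Y_1)$ by \eqref{linear}.

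In both cases the upper bound is Lemma \ref{upper}. Theorem \ref{Main} is proved. \qed

\subsection{The case of \texorpdfstring{$K3$}{K3} surfaces}
It remains to prove Corollary \ref{K3}. The quotient $\PP(\gl_d^{\,g+1})\git(\SL_d\times\SL_d)$ is irreducible and contains $\cX_{g,d}$ as
the open subset $\det A_0\neq0$. Both this quotient and $|\cO_Y(d)|$ have dimension $N$. The number to be estimated is the degree of the
rational map between them given by the determinant.

Choose coordinates such that $C=Y\cap\{x_0=0\}$ is smooth. It is a canonically embedded curve of genus $g$, so it is not hyperelliptic. Let
$Y_t$ be the image of $Y$ under the transformation which divides $x_0$ by $t$, and let $I_0$ be the limit of $I_t=I_d(Y_t)$. By following arcs in
$Y$ transverse to $C$, we see that the forms in $I_0$ vanish on the cone over $C$. Restriction to the cone gives a linear map
$$S_d/I_0\to\bigoplus_{k=0}^dH^0(K^k),$$
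which is surjective by Max Noether's theorem. The target has dimension $N+1$, and the source has dimension at most $h^0(\cO_Y(d))=N+1$. So the
map is an isomorphism, and $S_d/I_t=H^0(\cO_{Y_t}(d))$ for $t\neq0$.

Apply Lemma \ref{graph}(i) to the maps
$$\CC^*\times\cX_{g,d}\to S_d/I_t,\qquad(a,A)\mapsto a\,\chi(A).$$
For $t=0$ the degree is $\eta_d(C)$, and for $t\neq0$ it is the number we want. Theorem \ref{Hitchin} now gives dominance and the lower bound.

Finally, the representations of a general curve correspond to orbits of codimension $N$ in $\PP(\gl_d^{\,g+1})$. Their closures are irreducible
components of an intersection of $N$ hypersurfaces of degree $d$. By the refined B\'ezout theorem \cite[\S12.3]{Fu} there are at most $d^N$ of
them. \qed

\end{document}
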